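\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\rr{\mathbb{R}}
\def\loc{{\rm loc}}
\def\vp{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}

\title{\bf Logarithmic diffusion in the line and in the plane with linear multiplicative noise: well-posedness, loss of mass and extinction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Cauchy problem for the stochastic logarithmic diffusion equation $dX=\Delta\log X\,dt+X\,dW$ in $\rr^d$, $d=1,2$, for every nonzero, nonnegative, locally integrable initial datum. Well-posedness in the whole space was known for $d\ge3$. The noise, of It\^o or Stratonovich type, is regular in space and has bounded variance, but need not decay. We show that there is exactly one solution which obeys a lower bound at infinity and is continued until it vanishes. It dominates all other solutions. On the line it is global, and no mass escapes to infinity. In the plane a finite mass escapes at the deterministic rate $4\pi$, whatever the noise. For It\^o noise this gives almost sure extinction in finite time, with upper and lower bounds for the expected extinction time.\\
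{\bf Keywords:} stochastic fast diffusion, logarithmic diffusion, Ricci flow, maximal solution, extinction in finite time.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq}
\begin{array}{l}
dX=\Delta\log X\,dt+qX\,dt+X\,dW\quad\mbox{in }(0,\infty)\times\rr^d,\\[1mm]
X(0)=x\ge0\quad\mbox{in }\rr^d,
\end{array}
\end{equation}
in dimensions $d=1$ and $d=2$. Here $q$ is a given function on $\rr^d$ and
$$W(t,\xi)=\sum_{k=1}^\infty e_k(\xi)\beta_k(t),\qquad \mu(\xi):=\sum_{k=1}^\infty e_k^2(\xi),$$
where the $\beta_k$ are independent Brownian motions for a filtration $(\mathcal F_t)$ satisfying the usual conditions. Our standing hypotheses are
\begin{itemize}
\item[(H1)] $\mu$ and $q$ are bounded on $\rr^d$;
\item[(H2)] $\|q\|^2_{H^4(B)}+\sum_k\|e_k\|^2_{H^4(B)}<\infty$ for every ball $B\subset\rr^d$.
\end{itemize}
They allow every spatially homogeneous Wiener process with a smooth covariance function. The choice $q=0$ gives the It\^o equation and $q=\mu/2$ the Stratonovich equation.

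Logarithmic diffusion is the limit of the fast diffusion equation $u_t=\Delta u^m/m$ as $m\to0$. It arises in the dynamics of thin films and as the diffusive limit of Carleman's kinetic model. For $d=2$ it is the Ricci flow of the metric $u\,|d\xi|^2$, so \eqref{eq} describes a Ricci flow subject to random conformal dilations.

The deterministic equation in the plane has an unusual theory \cite{DP,DD,VER,RVE}; see also the survey \cite{V2} and, for the geometric side, \cite{GT,T}. An integrable datum gives rise to infinitely many solutions. The greatest of them loses mass at the exact rate $4\pi$ and vanishes at time $\frac1{4\pi}\int x\,d\xi$.

With noise, the equation was solved in bounded domains by Barbu \cite{B}. Barbu, R\"ockner and Russo \cite{BRR} studied stochastic porous media equations in $\rr^d$ and left the logarithmic case open. The closest result to ours is that of Ciotir, Fukuizumi and Goreac \cite{CFG}, who proved existence and uniqueness for the Stratonovich equation when $d\ge3$. (The stochastic Ricci flow of \cite{DS} is a different equation, posed on compact surfaces and driven by white noise with a square root coefficient.)

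Here we settle the two remaining dimensions under (H1) and (H2). For every nonzero $0\le x\in L^1_\loc(\rr^d)$ we prove existence and uniqueness under an explicit condition at infinity, which cannot be omitted (Theorem \ref{t1}). For integrable data we prove an exact balance of mass, which also characterizes the solution (Theorem \ref{t2}). In the plane, with $q=0$, it says that $\int X(t)\,d\xi+4\pi t$ is a local martingale up to the extinction time. This time is then almost surely finite (Theorem \ref{t3}).

The deterministic theory rests on the Aronson--B\'enilan inequality $u_t\le u/t$ and on explicit barriers at infinity. Neither is available for \eqref{eq}. We use the exponential rescaling of \cite{BR1,BR2}, which turns \eqref{eq} into a random parabolic equation. That equation is well suited to local estimates. However, it contains the source term $\Delta W$, which at infinity is much larger than the solution. We therefore control the solution at infinity in the original variables, by It\^o's formula for convex functions of $X$ divided by a model metric. A metric with a cusp gives the rate $4\pi$. Concentrated spherical metrics show that the solution stays strictly positive as long as it has any mass.

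\section{Preliminaries}

We write $B_R$ for the open ball of radius $R$ about the origin, $|\cdot|_p$ for the norm of $L^p(\rr^d)$, and $\la u,v\ra=\int uv\,d\xi$. We set $\log^-u=\max\{-\log u,0\}$ and
$$\bar\mu=\sup\mu,\qquad\lambda=\sup q^+,\qquad c_1=0,\qquad c_2=4\pi.$$
The symbol $\la u,dW\ra$ stands for $\sum_k\la u,e_k\ra d\beta_k$. By Minkowski's inequality,
\begin{equation}\label{qv}
\sum_k\la u,e_k\ra^2\le\bar\mu\,|u|_1^2 .
\end{equation}
Let
$$w(t,\xi)=W(t,\xi)+\big(q(\xi)-\tfrac12\mu(\xi)\big)t.$$
By (H2), $W$ is a Wiener process in the algebra $H^4(B)$ for every ball $B$. Hence $w$, $\nabla w$ and $D^2w$ are a.s.\ locally H\"older continuous in $(t,\xi)$.

We need a weight $h$ and cut-off functions $\phi_L\in C^2_c(\rr^d)$, $L\in\mathbb N$, which increase to $1$. If $d=1$, put
$$h=1,\qquad\phi_L=\big((1-\xi^2/L^2)^+\big)^3.$$
If $d=2$, fix a smooth, radial, radially nondecreasing $\ell$ with $\ell=0$ in $B_1$ and $\ell=\log|\xi|$ outside $B_2$, and put
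$$h=e^{-2\ell}(1+\ell)^{-2},\qquad\phi_L=\big((1-\ell/L)^+\big)^3.$$
In this case $h\le1$, $h\in L^1(\rr^2)$, $\Delta\log h=2h$ outside $B_2$, and $\int\Delta\log h\,d\xi=-4\pi$ by the divergence theorem. Moreover,
\begin{equation}\label{dphi}
|\Delta\phi_L|\le\frac CL\ \mbox{ in }B_2,\qquad
\Delta\phi_L=\frac{6(1-\ell/L)^+}{L^2|\xi|^2}\ \mbox{ outside }B_2 .
\end{equation}

In both dimensions there are numbers $\vp_L\to0$ such that, for all measurable $u\ge0$,
\begin{equation}\label{cut}
|\la\log h,\Delta\phi_L\ra+c_d|+\int|\Delta\phi_L|\log\Big(1+\frac uh\Big)d\xi\le\vp_L\big(1+\la u,\phi_L\ra\big).
\end{equation}
Indeed, the first term equals $|\la\Delta\log h,\phi_L\ra+c_d|$ and so tends to zero. For $d=2$ we have $\log(1+u/h)\le Cu\phi_L$ in $B_2$, and
$$\log(1+u/h)\le|\xi|^2u\phi_L+2\log(1+\ell)-\log\phi_L\quad\mbox{for }2\le|\xi|<e^L.$$
By \eqref{dphi}, the integral in \eqref{cut} is at most $CL^{-1}(\la u,\phi_L\ra+\log(1+L))$. For $d=1$ one uses $|\phi_L''|\le CL^{-2}1_{(-L,L)}$ and $\log(1+u)\le u\phi_L-\log\phi_L$.

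For $z\in\rr^2$ and $r>0$, the function
$$\kappa_{z,r}(\xi)=\frac{4r^2}{(r^2+|\xi-z|^2)^2}$$
is the area density of the unit sphere in stereographic coordinates. Its integral is $4\pi$, and $\Delta\log\kappa_{z,r}=-2\kappa_{z,r}$. If $g$ is Lipschitz with compact support and $\int_{\{g\ne0\}}\kappa_{z,r}\le4\pi\theta$, then
\begin{equation}\label{poin}
|\nabla g|_2^2\ge2\int g^2\kappa_{z,r}-\frac1{2\pi}\Big(\int g\kappa_{z,r}\Big)^2\ge2(1-\theta)\int g^2\kappa_{z,r}.
\end{equation}
The first inequality is the Poincar\'e inequality on the sphere, and the second is the Cauchy--Schwarz inequality.

We shall also use a stochastic form of Gronwall's lemma.

\begin{lemma}\label{gron}
Let $\sigma$ be a stopping time and let $z,c\ge0$. For $L\in\mathbb N$, let $Z_L,A_L\ge0$ be adapted and continuous on $[0,\sigma)$, with $Z_L$ bounded on bounded intervals and $A_L$ nondecreasing. Suppose that
$$Z_L(t)\le z+c\int_0^tZ_L\,ds+A_L(t)+N_L(t),\qquad t<\sigma,$$
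where $N_L$ is a continuous local martingale with $N_L(0)=0$. If, a.s., $Z_L(t)\to Z(t)$ and $A_L(t)\to0$ for all $t<\sigma$, then
$$\PP\Big[\sup_{t<T\wedge\sigma}Z(t)>a\Big]\le\frac{ze^{cT}}a,\qquad a,T>0.$$
\end{lemma}

\pf Fix $\delta>0$ and let $S=\sigma\wedge\inf\{t<\sigma:A_L(t)\ge\delta\}$. The continuous process $V(t)=z+\delta+c\int_0^{t\wedge S}Z_L\,ds+N_L(t\wedge S)$ dominates $Z_L$ on $[0,S)$. Therefore $e^{-ct}V$ is a nonnegative supermartingale, and the event that $Z_L(t)>a$ for some $t<T\wedge S$ has probability at most $(z+\delta)e^{cT}/a$. If $Z(t)>a$ for some $t<T\wedge\sigma$, this event occurs for all large $L$. Apply Fatou's lemma and let $\delta\to0$. \qed

The main results are stated in Section 3, and the random equation is studied in Section 4. Section 5 treats comparison and the balance of mass. The solution is constructed in Section 6, and Section 7 deals with its extinction time. Two local estimates are proved in the appendices.

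\section{Definition of solutions and the main results}

From now on, an initial datum is a nonzero, nonnegative element of $L^1_\loc(\rr^d)$.

\begin{definition}\label{def}
{\rm A {\it solution} of \eqref{eq} is a pair $(X,\tau)$, where $\tau$ is a stopping time with values in $(0,\infty]$ and $X\ge0$ is a progressively measurable random field, equal to zero for $t\ge\tau$, with the following properties.
\begin{itemize}
\item[(i)] A.s., $X\in C([0,\tau);L^1_\loc)$, $X(0)=x$, and $X$ is bounded in $L^1_\loc$ on bounded time intervals. Also, $\log X\in L^1((0,t)\times B_R)$ for all $t<\tau$ and $R>0$.
\item[(ii)] A.s., $X$ is positive and $X,\nabla X,D^2X$ are continuous on $(0,\tau)\times\rr^d$.
\item[(iii)] For each $\phi\in C^2_c(\rr^d)$, a.s.\ for all $t<\tau$,
$$\la X(t),\phi\ra=\la x,\phi\ra+\int_0^t\big(\la\log X,\Delta\phi\ra+\la qX,\phi\ra\big)ds+\int_0^t\la X\phi,dW\ra .$$
\end{itemize}
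The solution {\it satisfies condition} (U) if, a.s.\ for all $t<\tau$,
\begin{align*}
\lim_{R\to\infty}\frac1{R^2}\int_0^t\!\int_{-R}^R\log^-X\,d\xi\,ds&=0\qquad\mbox{if }d=1,\\
\lim_{R\to\infty}\frac1{R\log R}\int_0^t\!\int_{\partial B_R}\log^-(R^2X)\,d\mathcal H^1ds&=0\qquad\mbox{if }d=2.
\end{align*}
It is called {\it maximal} if it satisfies (U) and $X\in C([0,\infty);L^1_\loc)$ a.s.}
\end{definition}

In the plane, (U) is an averaged form of the bound $X\ge|\xi|^{-2-o(1)}$. Continuity on $[0,\infty)$ means that the solution can stop only by vanishing. Our first result justifies the name.

\begin{theorem}\label{t1}
Let $d\in\{1,2\}$ and assume {\rm(H1), (H2)}. For every initial datum $x$, equation \eqref{eq} has a unique maximal solution $(X,\tau)$. It has the following properties.
\begin{itemize}
\item[\rm(a)] Every solution $(X',\tau')$ with datum $x'\le x$ satisfies $\tau'\le\tau$ and $X'\le X$ a.s.
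\item[\rm(b)] If $x'=x$ and $(X',\tau')$ satisfies {\rm(U)}, then $X'=X$ on $[0,\tau')$.
\item[\rm(c)] If $d=1$, or if $d=2$ and $x\notin L^1(\rr^2)$, then $\tau=\infty$ a.s.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Assume in addition that $x\in L^1(\rr^d)$. Then $X\in C([0,\infty);L^1(\rr^d))$ a.s.\ and, for all $t\ge0$,
\begin{equation}\label{mass}
|X(t)|_1=|x|_1-c_d\,(t\wedge\tau)+\int_0^t\la q,X\ra\,ds+\int_0^t\la X,dW\ra .
\end{equation}
Any solution $(X',\tau')$ with datum $x$ which obeys this identity on $[0,\tau')$ equals $X$ there. If $X^*$ is the maximal solution with another integrable datum $x^*$, then
\begin{equation}\label{stab}
\E|X(t)-X^*(t)|_1\le e^{\lambda t}|x-x^*|_1 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
{\rm Condition (U) cannot be omitted. Let $d=2$ and let $w$ be independent of $\xi$. Then
$$X'(t,\xi)=\frac{8e^{w(t)}}{(1+|\xi|^2)^2}\Big(1-\int_0^te^{-w(s)}ds\Big)^+$$
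is a solution up to its vanishing time, and it has continuous paths in $L^1$. It satisfies \eqref{mass} with $8\pi$ in place of $4\pi$, so it is not maximal. We do not attempt to classify the nonmaximal solutions.}
\end{remark}

\section{The equivalent random equation}

The substitution $Y=e^{-w}X$ leads to
\begin{equation}\label{ran}
\partial_tY=e^{-w}\Delta(\log Y+w).
\end{equation}
By a solution of \eqref{ran} we always mean a positive function which is $C^1$ in $t$ and $C^2$ in $\xi$.

\begin{proposition}\label{equiv}
Let $(X,\tau)$ be as in Definition {\rm\ref{def}}, with {\rm(i)} and {\rm(ii)}. Then {\rm(iii)} holds if and only if $Y=e^{-w}X$ a.s.\ solves \eqref{ran} in $(0,\tau)\times\rr^d$.
\end{proposition}

\pf As in \cite[Section 4]{BR2}, we argue for fixed $\xi$. Here and below, identities on $[s,\tau)$, $s>0$, are obtained by stopping. If $\phi$ tends to a Dirac mass in (iii), we get
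\begin{equation}\label{pt}
dX(t,\xi)=(\Delta\log X+qX)(t,\xi)\,dt+X(t,\xi)\,dW(t,\xi)\quad\mbox{on }[s,\tau).
\end{equation}
Since $de^{-w}=e^{-w}((\mu-q)dt-dW)$, the product rule gives $dY=e^{-w}\Delta\log X\,dt$. By continuity this holds a.s.\ for all $\xi$. Conversely, \eqref{ran} and $de^w=e^w(q\,dt+dW)$ give \eqref{pt}. We multiply by $\phi$, use the stochastic Fubini theorem, and let $s\to0$ with the help of (i) and \eqref{qv}. \qed

Let $\rho>0$ be a smooth function of $\xi$ and put $U=X/\rho$. Let $\Psi\in C^1(0,\infty)$ be convex and smooth on each of $(0,1]$ and $[1,\infty)$. For $\psi\in C^2_c$, It\^o's formula in \eqref{pt} and the stochastic Fubini theorem give
\begin{equation}\label{ito}
\begin{split}
d\int\Psi(U)\rho\psi={}&\int\psi\Psi'(U)(\Delta\log U+\Delta\log\rho)\,dt\\
&+\int\big(qU\Psi'(U)+\tfrac12\mu U^2\Psi''(U)\big)\rho\psi\,dt+\la\Psi'(U)X\psi,dW\ra .
\end{split}
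\end{equation}
The same holds with $\psi=1$ for solutions in a closed ball. With $\Theta(u)=\int_1^u\Psi'(v)v^{-1}dv$, we have
\begin{equation}\label{ibp}
\int\psi\Psi'(U)\Delta\log U=-\int\psi\Psi''(U)\frac{|\nabla U|^2}U+\int\Theta(U)\Delta\psi
\end{equation}
whenever there are no boundary terms.

In the rest of this section $d=2$ and $B=B_R$. The estimates are pathwise. Constants may depend on $R$, on $T$, and on the restriction of $w$ to the cylinder in question.

\begin{lemma}\label{comp}
Let $Y_1,Y_2$ solve \eqref{ran} in $(0,T]\times\overline B$, with $Y_2\ge c>0$ and $Y_1\le Y_2$ on $(0,T]\times\partial B$. Then
$$\int_B(Y_1-Y_2)^+(t)\le e^{C(t-s)/c}\int_B(Y_1-Y_2)^+(s),\qquad0<s\le t\le T.$$
\end{lemma}

\pf Let $J=\log(Y_1/Y_2)$. Since $J\le0$ on $\partial B$, Kato's inequality gives
$$\frac d{dt}\int_B(Y_1-Y_2)^+=\int_{\{J>0\}}e^{-w}\Delta J\le\int_BJ^+\Delta e^{-w}.$$
It remains to note that $J^+\le(Y_1-Y_2)^+/c$. \qed

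The next two lemmas are proved in Appendices 1 and 2.

\begin{lemma}\label{upper}
Let $P=4R^2(R^2-|\xi|^2)^{-2}$. There are constants $\Lambda,C\ge1$ with the following property. Let $Y$ solve \eqref{ran} in $(0,T']\times\overline B$, where $T'\le T$, and let $Y(t)\to y$ in $L^1(B)$ as $t\to0$.
\begin{itemize}
\item[\rm(a)] For all $k\ge1$ and $t\le T'$,
$$\int_B\frac{\big((Y(t)-(k+\Lambda t)P)^+\big)^2}{Y(t)}\le e^{CT}\int_B(y-kP)^+ .$$
\item[\rm(b)] If $y\le y^*\in L^1(B)$ and $0<t_0\le1\wedge T'$, then $Y\le C^*P$ on $[t_0,T']\times B$, where $C^*$ depends only on $R,T,w,t_0$ and $y^*$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lower}
Let $Y$ solve \eqref{ran} in $D=[t_0-\delta,T]\times\overline{B_{2R}}$, where $0<\delta<t_0<T$. Then
$$\sup_{[t_0,T]\times B_R}Y^{-1}\le C_\delta\Big(1+\iint_DY^{-2}\Big).$$
\end{lemma}

We use two classical estimates \cite[Chapters IV, V and VII]{L} for bounded solutions of $\partial_tv=a\Delta v+b$, where $a$, $1/a$ and $b$ are bounded. By the Krylov--Safonov theorem, $v$ satisfies a local H\"older estimate depending only on these bounds and on $\sup|v|$. If $a$ and $b$ are H\"older continuous, Schauder's estimates bound $\partial_tv$ and $D^2v$ in local H\"older norms. Both hold up to any part of the parabolic boundary of $(0,T)\times B$ where the data are smooth and compatible.

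The function $v=\log Y$ solves
\begin{equation}\label{v}
\partial_tv=e^{-w-v}\Delta(v+w).
\end{equation}
Hence a pointwise limit of solutions of \eqref{ran} whose logarithms are locally uniformly bounded is again a solution.

\begin{lemma}\label{dir}
Let $y$ be measurable, with $0<c\le y\le K$ in $B$ and $y=K$ near $\partial B$. Then \eqref{ran} has an adapted solution $Y$ in $(0,\infty)\times\overline B$ such that $Y=K$ on $\partial B$, $Y\in C([0,\infty);L^1(B))$, $Y(0)=y$, and $\log Y$ is bounded on bounded time intervals.
\end{lemma}

\pf First let $y$ be smooth. The data are compatible because $w(0)=0$. Fix $T$, and let $p=C(R^2-|\xi|^2)$ with $4C\ge\sup|\Delta w|$. Take a H\"older continuous $\bar v$ with
$$\log c-p\le\bar v\le\log K+p,$$
and solve the linear problem obtained from \eqref{v} by replacing $e^{-v}$ with $e^{-\bar v}$. By the maximum principle, its solution obeys the same two bounds. It also obeys a H\"older estimate independent of $\bar v$. Schauder's fixed point theorem therefore gives a classical solution of \eqref{v}. It is unique by Lemma \ref{comp}. By uniqueness and the a priori estimates, its restriction to $[0,t]$ depends continuously on that of $w$, so it is adapted.

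For general $y$ we mollify the datum. The corresponding solutions converge in $C([0,T];L^1(B))$ by Lemma \ref{comp}, and the estimates above are uniform away from $t=0$. \qed

\section{Comparison and balance of mass}

If $(X,\tau)$ satisfies (U), then a.s.\ for all $t<\tau$,
\begin{equation}\label{AL}
A_L(t):=\vp_Lt+\int_0^t\!\int|\Delta\phi_L|\log^-\frac Xh\,d\xi\,ds\longrightarrow0\quad\mbox{as }L\to\infty.
\end{equation}
For $d=1$ this is immediate. For $d=2$, the contribution of $B_2$ is $O(1/L)$. Outside $B_2$ we have $X/h\ge|\xi|^2X$. So, by \eqref{dphi} and (U), the remaining contribution is at most $L^{-2}\int_{\log2}^LF(y)\,dy$, with $F$ locally integrable and $F(y)=o(y)$.

\begin{proposition}\label{kato}
Let $(X,\tau)$ and $(X',\tau')$ be solutions with data $x'\le x$. If $(X,\tau)$ satisfies {\rm(U)}, then $X'\le X$ on $[0,\tau\wedge\tau')$. If it is maximal, then also $\tau'\le\tau$.
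\end{proposition}

\pf Put $u=(X'-X)^+=e^w(Y'-Y)^+$ and $Z_L=\la u,\phi_L\ra$. By \eqref{ran},
$$\partial_t(Y'-Y)^+=1_{\{X'>X\}}\,e^{-w}\Delta\log(X'/X).$$
The product rule and Kato's inequality give, on $[0,\tau\wedge\tau')$,
$$dZ_L\le\big(\la\log(1+u/X),\Delta\phi_L\ra+\lambda Z_L\big)dt+\la u\phi_L,dW\ra .$$
Now $\log(1+u/X)\le\log(1+u/h)+\log^-(X/h)$. Hence, by \eqref{cut},
$$Z_L(t)\le(\lambda+\vp_L)\int_0^tZ_L\,ds+A_L(t)+\int_0^t\la u\phi_L,dW\ra .$$
Lemma \ref{gron} with $z=0$ shows that $u=0$. If $(X,\tau)$ is maximal, then on the event $\{\tau<\tau'\}$ we obtain $X'(\tau)=0$ by letting $t\uparrow\tau$. Since $X'(\tau)>0$ there, this event is null. \qed

\begin{proposition}\label{bal}
Let $(X,\tau)$ satisfy {\rm(U)}, with $x\in L^1(\rr^d)$. Then, a.s., $|X|_1$ is bounded on bounded time intervals, $X\in C([0,\tau);L^1)$, and \eqref{mass} holds for $t<\tau$.
\end{proposition}

\pf Put $M_L=\la X,\phi_L\ra$ and write $\log X=\log h+\log(X/h)$ in Definition \ref{def}(iii). By \eqref{cut}, for $t<\tau$,
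\begin{align*}
\Big|M_L(t)-M_L(0)+c_dt-\int_0^t\la qX,\phi_L\ra ds&-\int_0^t\la X\phi_L,dW\ra\Big|\\
&\le A_L(t)+\vp_L\int_0^tM_L\,ds .
\end{align*}
Lemma \ref{gron} gives the bound on $|X|_1$. We can now let $L\to\infty$. The stochastic integrals converge in probability, locally uniformly in time, by \eqref{qv} and dominated convergence. This proves \eqref{mass}. Continuity of $|X|_1$ and continuity in $L^1_\loc$ imply continuity in $L^1$. \qed

\begin{proposition}\label{end}
In Proposition {\rm\ref{bal}}, let $d=2$. Suppose that, a.s.\ on $\{\tau<\infty\}$, $X(t_n)\to0$ in $L^1_\loc$ for some sequence $t_n\uparrow\tau$ with $t_n<\tau$. Then $X\in C([0,\infty);L^1)$, and \eqref{mass} holds for all $t\ge0$.
\end{proposition}

\pf It is enough to show that the tails $T_L=\la X,1-\phi_L\ra$ tend to zero a.s., uniformly on bounded time intervals. Apply \eqref{ito} with $\rho=h$, with $\psi=\phi_{L'}-\phi_L$ for $L'>L$, and with
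$$\Psi(U)=(U-1-\log U)1_{\{U\ge1\}}.$$
For this function,
$$\tfrac12U-1\le\Psi\le U,\qquad0\le\Psi'\le1,\qquad U^2\Psi''\le1,\qquad0\le\Theta\le\log^+U.$$
We use \eqref{ibp}, \eqref{cut} and $|\Delta\log h|\le Ch$, and then let $L'\to\infty$. For $t<\tau$ this gives
$$\tfrac12T_L(t)\le\la x+(1+Ct)h,1-\phi_L\ra+\int_0^t\big(\vp_L(1+|X|_1)+\lambda T_L\big)ds+N_L(t),$$
where $N_L$ is a local martingale with quadratic variation at most $\bar\mu\int_0^tT_L^2\,ds$. By dominated convergence, the right side tends to zero in probability, uniformly on bounded intervals. Since $T_L$ decreases with $L$, the claim follows. \qed

\begin{lemma}\label{super}
Let $(X,\tau)$ be a solution with integrable datum $x$ for which \eqref{mass} holds for all $t\ge0$.
\begin{itemize}
\item[\rm(a)] Let $(X',\tau')$ be another such solution, or the pair $(0,0)$, with $X'\le X$. Then
$$e^{-\lambda t}|X(t)-X'(t)|_1+c_d\int_{t\wedge\tau'}^{t\wedge\tau}e^{-\lambda s}ds$$
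is a supermartingale.
\item[\rm(b)] Let $d=2$, let $\gamma>0$ satisfy $\gamma\ge\frac12\bar\mu+\sup q^-$, and put
\begin{equation}\label{tstar}
t_*=\frac1\gamma\log\Big(1+\frac{\gamma|x|_1}{4\pi}\Big).
\end{equation}
Then $\E\tau\ge t_*$, and $\PP[\tau\le t]\le\exp(-\gamma(t_*-t)^2/4t)$ for $0<t<t_*$.
\end{itemize}
\end{lemma}

\pf For (a), subtract the two identities \eqref{mass} and use $\la q,X-X'\ra\le\lambda|X-X'|_1$. The process is a nonnegative local supermartingale, hence a supermartingale.

For (b), let $M=|X|_1$ and $\varphi(m)=\gamma^{-1}\log(1+\gamma m/4\pi)$. By \eqref{qv}, the drift of $\varphi(M)$ before $\tau$ is at least
$$-\frac{4\pi+M\sup q^-}{4\pi+\gamma M}-\frac{\gamma\bar\mu M^2}{2(4\pi+\gamma M)^2}\ge-1.$$
Its martingale part $N$ has quadratic variation at most $2(t\wedge\tau)/\gamma$. As $M(\tau)=0$, we get $\tau\ge t_*+N(\tau)$ on $\{\tau<\infty\}$. If $\E\tau<\infty$, then $\E N(\tau)=0$, which gives the first assertion. The second follows from the exponential martingale inequality. \qed

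\section{Proof of Theorems \ref{t1} and \ref{t2}}

The main task is to construct a maximal solution when $d=2$ and $x$ is bounded with compact support. We assume this until the end of the proof of Lemma \ref{pos}.

For $j\in\mathbb N$, let $Y_j$ be the solution in $B_j$ given by Lemma \ref{dir}, with boundary value $K_j\ge|x|_\infty+1$ and initial value
$$y_j=x+1/j\ \mbox{ in }B_{j-1/2},\qquad y_j=K_j\ \mbox{ in }B_j\setminus B_{j-1/2}.$$
We choose the constants $K_j$ as follows. Lemma \ref{upper}(a), applied in $B_{j+1/2}$, bounds $Y_{j+1}$ on $(0,j]\times\partial B_j$ by a finite random variable $b_j$ which does not depend on $K_{j+1}$. Put
$$\zeta_j=\inf\Big\{t:\ \min_{\partial B_j}K_je^{w(t)}\le2\Big\},$$
and take $K_j$ so large that $\PP[b_j\le K_j,\ \zeta_j>j]\ge1-2^{-j}$. By the Borel--Cantelli lemma and Lemma \ref{comp}, a.s.\ for all large $j$,
\begin{equation}\label{mono}
\zeta_j>j\qquad\mbox{and}\qquad Y_{j+1}\le Y_j\ \mbox{ in }[0,j]\times B_j .
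\end{equation}

Let $X_j=e^wY_j$ in $\overline{B_j}$ and $X_j=2$ elsewhere, and let $\overline X=\liminf_jX_j$. By \eqref{mono}, on each bounded subset of $[0,\infty)\times\rr^2$ the $X_j$ are a.s.\ uniformly bounded and eventually decrease to $\overline X$. The difficulty is to bound them from below.

Write $\kappa=\kappa_{0,1}$ and $G(u)=\int(u\wedge1)\kappa$. For $n\ge2$ define the stopping times
$$\sigma_j^n=n\wedge\zeta_j\wedge\inf\{t:G(X_j(t))\le8\pi/n\},\qquad\tau_n=\liminf_j\sigma_j^n,\qquad\tau=\sup_n\tau_n .$$
By \eqref{mono}, $\sigma_j^n$ eventually decreases to $\tau_n$. The sequence $\tau_n$ is nondecreasing.

\begin{lemma}\label{ent}
Let $f_j=\log^-(nX_j/h)$. Then
$$\sup_j\E\int_0^{\sigma_j^n}\Big(|\nabla f_j|_2^2+\int f_j^2\kappa\Big)dt<\infty.$$
\end{lemma}

\pf Let $0<t<\sigma_j^n$. Then $f_j(t)$ has compact support in $B_j$ and vanishes on $\{X_j(t)\ge1/n\}$. Since $G(X_j(t))>8\pi/n$, this set has $\kappa$-measure at least $4\pi/n$. So \eqref{poin} gives
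\begin{equation}\label{p1}
\int f_j^2\kappa\le\frac n2\,|\nabla f_j|_2^2 .
\end{equation}
Use \eqref{ito} in $B_j$ with $\psi=1$, $\rho=h/n$ and
$$\Psi(U)=(U\log U-U+1)1_{\{U\le1\}}.$$
Here $\Psi'(U)=-f_j$, while $\Psi$, $|U\Psi'|$ and $U^2\Psi''$ take values in $[0,1]$. Since $-\Delta\log h\le C\kappa$ and $h\in L^1$, the drift is at most
$$-|\nabla f_j|_2^2+C\int f_j\kappa+C\le-\tfrac12|\nabla f_j|_2^2+C_n,$$
where we used \eqref{p1}. The stochastic integral is a martingale by \eqref{qv}. Taking expectations and using \eqref{p1} again proves the lemma. \qed

\begin{lemma}\label{lim}
The following hold a.s.
\begin{itemize}
\item[\rm(a)] For each $n$, $\overline X\in C([0,\tau_n];L^2_\loc)$, and $f=\log^-(n\overline X/h)$ satisfies
\begin{equation}\label{en}
\int_0^{\tau_n}\Big(|\nabla f|_2^2+\int f^2\kappa\Big)dt<\infty .
\end{equation}
\item[\rm(b)] If $\tau<\infty$, then $\overline X(\tau_n)\to0$ in $L^1_\loc$.
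\item[\rm(c)] $\tau>0$, $\tau_n<\tau$ for all $n$, and $\overline X(t)\ne0$ in $L^1_\loc$ for all $t<\tau$.
\end{itemize}
\end{lemma}

\pf (a) By Fatou's lemma, for almost every $\omega$ the integrals in Lemma \ref{ent} are bounded along a subsequence. We fix such an $\omega$ and pass to that subsequence. Weak lower semicontinuity gives \eqref{en}. Moreover, $v_j=\log Y_j$ is bounded in $L^2((0,\sigma_j^n)\times B_R)$ for every $R$. Multiplying \eqref{ran} by $v_j\phi^2$, with $\phi\in C_c^\infty(B_R)$, we find
$$\frac d{dt}\int(Y_j\log Y_j-Y_j)\phi^2+\frac12\int e^{-w}\phi^2|\nabla v_j|^2\le C\int_{B_R}(1+v_j^2).$$
Hence $v_j$ and $Y_j$ are bounded in $L^2(0,\sigma_j^n;H^1_\loc)$, and $\partial_tY_j$ is bounded in $L^2(0,\sigma_j^n;H^{-1}_\loc)$. In particular,
\begin{equation}\label{equi}
|\la Y_j(t)-Y_j(s),\phi\ra|\le C_{n,\phi}|t-s|^{1/2},\qquad s,t\in[0,\sigma_j^n].
\end{equation}
Thus $e^{-w}\overline X$ is weakly continuous on $[0,\tau_n]$, belongs to $L^2(0,\tau_n;H^1_\loc)$, and has time derivative in $L^2(0,\tau_n;H^{-1}_\loc)$. By the Lions--Magenes lemma it is continuous in $L^2_\loc$.

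(b) Let $n>\tau+1$. For large $j$ we have $\sigma_j^n<\tau+1$, and so $G(X_j(\sigma_j^n))\le8\pi/n$. The $X_j$ are uniformly bounded on $[0,\tau+1]\times B_R$. Hence $|\la Y_j(\sigma_j^n),\phi\ra|\le C/n$, with $C$ independent of $j$ and $n$. By \eqref{equi}, the same bound holds for $\la e^{-w(\tau_n)}\overline X(\tau_n),\phi\ra$.

(c) Since $\overline X(0)=x\ne0$, (b) excludes $\tau=0$. If $\tau_n>0$, dominated convergence and (a) give $G(\overline X(t))\ge8\pi/n$ on $[0,\tau_n]$. This proves the last assertion. Together with (b), it also excludes $\tau_n=\tau$. \qed

\begin{lemma}\label{pos}
A.s., $\overline X$ has a positive lower bound on each compact subset of $(0,\tau)\times\rr^2$.
\end{lemma}

\pf Fix rational $s,r>0$ and $c\in(0,1]$, and a rational point $z$. In this proof $\kappa$ denotes $\kappa_{z,r}$. Put
$$\Gamma(u)=\int\min\{1,(2-u/c)^+\}\,\kappa,$$
$$\vartheta_j=(s+1)\wedge\inf\{t\ge s:\ \Gamma(X_j(t))\ge\pi\mbox{ or }t\ge\zeta_j\}.$$
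Let $\rho=cr^2\kappa/4$, so that $\rho\le c$ and $\Delta\log\rho=-2\kappa$. Let $g_j=(\rho/X_j-1)^+$. For $s\le t<\vartheta_j$, the function $g_j(t)$ has compact support in $B_j$, and $\{g_j(t)>0\}$ has $\kappa$-measure at most $\Gamma(X_j(t))<\pi$. By \eqref{poin},
\begin{equation}\label{p2}
|\nabla g_j|_2^2\ge\frac32\int g_j^2\kappa .
\end{equation}

Use \eqref{ito} in $B_j$ with $\psi=1$ and $\Psi(U)=(U+U^{-1}-2)1_{\{U\le1\}}$. We have
$$0\le\Psi\le g_j,\qquad\Psi'=-g_j^2-2g_j,\qquad|U\Psi'|+U^2\Psi''\le3(1+g_j).$$
By \eqref{ibp} and \eqref{p2}, the drift is at most
$$-2|\nabla g_j|_2^2+2\int g_j^2\kappa+C\int(1+g_j)\kappa\le-\int g_j^2\kappa+C\int(1+g_j)\kappa .$$
By Young's inequality, the nonnegative process $(t-s)^2\int\Psi(U)\rho$ therefore has drift at most $C-\frac12(t-s)^2\int g_j^2\kappa$ on $[s,\vartheta_j)$. It vanishes at $t=s$. After localization we obtain
$$\sup_j\E\int_s^{\vartheta_j}(t-s)^2\int g_j^2\kappa\,d\xi\,dt<\infty .$$
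So, a.s., for every choice of the rational parameters,
\begin{equation}\label{inv}
\liminf_j\int_s^{\vartheta_j}(t-s)^2\int g_j^2\kappa\,d\xi\,dt<\infty .
\end{equation}

Fix such an $\omega$ and any $t_0\in(0,\tau)$. By Lemma \ref{lim}(c), the set $\{\overline X(t_0)>2c\}$ has positive measure for some rational $c\in(0,1]$. Taking $r$ small, and then $z$ close to a density point of this set, we get $\Gamma(\overline X(t_0))<\pi$. By Lemma \ref{lim}(a), this inequality persists on an interval $[s,t_1]$, with $s$ rational and $0<s<t_0<t_1<s+1$. For large $j$ we have $\Gamma(X_j)\le\Gamma(\overline X)$ on this interval, and so $\vartheta_j\ge t_1$.

Since $Y_j^{-1}\le e^w(1+g_j)/\rho$, \eqref{inv} bounds a subsequence of $Y_j^{-1}$ in $L^2_\loc((s,t_1]\times\rr^2)$. By Lemma \ref{lower}, this subsequence is locally uniformly bounded there. The lemma follows. \qed

Put $X=\overline X1_{\{t<\tau\}}$. By Lemma \ref{pos} and the remark after \eqref{v}, $e^{-w}X$ solves \eqref{ran} in $(0,\tau)\times\rr^2$. By Lemma \ref{lim} and Proposition \ref{equiv}, $(X,\tau)$ is a solution of \eqref{eq}.

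To check (U), let $f$ be as in \eqref{en}. On $\partial B_R$, $R\ge2$, we have
$$\log^-(R^2X)\le f+\log n+2\log(1+\log R).$$
Integrate along rays from a suitable circle in $B_2\setminus B_1$. By the Cauchy--Schwarz inequality, the mean of $f$ over $\partial B_R$ is at most
$$C\Big(\int f^2\kappa_{0,1}\Big)^{1/2}+(\log R)^{1/2}|\nabla f|_2 .$$
So (U) follows from \eqref{en}. By Lemma \ref{lim}(b),(c) and Proposition \ref{end}, $(X,\tau)$ is maximal, has continuous paths in $L^1$, and satisfies \eqref{mass} for all $t\ge0$.

\bigskip\noindent{\bf Proof of Theorem \ref{t1} (continued).}
Uniqueness and assertions (a), (b) follow from Proposition \ref{kato}. It remains to prove existence and (c).

\medskip\noindent{\it General data in the plane.}
Let $x_m=(x\wedge m)1_{B_m}$, for $m\ge m_0$ with $x_{m_0}\ne0$. Let $(X^m,\tau^m)$ be the corresponding maximal solutions. By Proposition \ref{kato}, they increase to a pair $(X,\tau)$. Put $Y=e^{-w}X$.

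Lemma \ref{upper}(a) and the inequality $u\le2k+4((u-k)^+)^2/u$ show that $X$ is bounded in $L^1_\loc$ on bounded time intervals. On each compact subset of $(0,\tau)\times\rr^2$, Lemma \ref{upper}(b) bounds the $X^m$ from above, and monotonicity bounds them from below for large $m$. So $Y$ solves \eqref{ran} there. Condition (U) and the integrability of $\log^-X$ are inherited from the $X^m$.

For $\phi\in C_c^2$ and $t<\tau^{m_0}$, dominated convergence gives
$$\la Y(t)-x,\phi\ra=\int_0^t\la\log X,\Delta(e^{-w}\phi)\ra\,ds,$$
and this tends to zero with $t$. Since $X\ge X^m$ for every $m$, also $(x-Y(t))^+\to0$ in $L^1_\loc$. Hence $X(t)\to x$ in $L^1_\loc$, and $(X,\tau)$ is a solution by Proposition \ref{equiv}.

If $x\notin L^1$, Lemma \ref{super}(b) gives $\tau^m\to\infty$ a.s. Then $\tau=\infty$ and the solution is maximal. If $x\in L^1$, Lemma \ref{super}(a) gives
$$\PP\Big[\sup_{t\le T}|X^m(t)-X^l(t)|_1>a\Big]\le a^{-1}e^{\lambda T}|x_m-x_l|_1 .$$
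Thus $X\in C([0,\infty);L^1)$ a.s., and again the solution is maximal.

\medskip\noindent{\it The line.}
Regard $x$, $q$ and $e_k$ as functions on $\rr^2$ which do not depend on $\xi_2$. Then (H1) and (H2) hold and $x\notin L^1(\rr^2)$. So there is a maximal solution $\widetilde X$ in the plane, with infinite lifetime. Its translates in the direction $\xi_2$ are solutions with the same datum. By (a) they do not exceed $\widetilde X$. Consequently $\widetilde X(t,\xi)=X(t,\xi_1)$, and $(X,\infty)$ is a solution on the line. Condition (U) for $\widetilde X$ gives
$$2R\int_0^t\!\int_{-R}^R\log^-X\le\int_0^t\!\int_{B_{2R}}\log^-\widetilde X=O(R^2\log R),$$
which implies (U) for $X$. \qed

\noindent{\bf Proof of Theorem \ref{t2}.}
Continuity in $L^1$ and \eqref{mass} follow from Propositions \ref{bal} and \ref{end}; for $d=1$ we use that $\tau=\infty$.

Let $(X',\tau')$ obey \eqref{mass} on $[0,\tau')$. By Theorem \ref{t1}(a), $X'\le X$ and $\tau'\le\tau$. Subtracting the two identities, we see that $Z=|X-X'|_1$ satisfies
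$$Z(t)\le\lambda\int_0^tZ\,ds+\int_0^t\la X-X',dW\ra,\qquad t<\tau'.$$
So $Z=0$ on $[0,\tau')$ by Lemma \ref{gron}.

Finally, let $\widehat X$ be the maximal solution with datum $\hat x=x\vee x^*$. Then $|X-X^*|\le(\widehat X-X)+(\widehat X-X^*)$. As $|\hat x-x|_1+|\hat x-x^*|_1=|x-x^*|_1$, Lemma \ref{super}(a) gives \eqref{stab}. \qed

\section{Extinction in finite time}

By Theorem \ref{t1}(c), the maximal solution can die out only in the plane, and only if its initial mass is finite. In that case \eqref{mass} controls the extinction time from both sides. The upper bound uses the supermartingale argument of \cite{BDR} and \cite[Section 7]{BR2}.

\begin{theorem}\label{t3}
Let $d=2$ and $x\in L^1(\rr^2)$, and let $(X,\tau)$ be the maximal solution. Then
\begin{equation}\label{ext}
\PP[\tau>t]\le\frac{|x|_1}{4\pi}\Big(\int_0^te^{-\lambda s}ds\Big)^{-1},\qquad t>0.
\end{equation}
If $q\le0$, then $\tau<\infty$ a.s.\ and, with $t_*$ as in \eqref{tstar},
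$$t_*\le\E\tau\le\frac{|x|_1}{4\pi}.$$
For any $q$, a.s.\ on $\{\tau<\infty\}$,
$$\lim_{t\uparrow\tau}\frac{|X(t)|_1}{\tau-t}=4\pi .$$
\end{theorem}

\pf Lemma \ref{super}(a), applied with the pair $(0,0)$, gives
$$4\pi\,\E\int_0^\tau e^{-\lambda s}ds\le|x|_1 .$$
This implies \eqref{ext} and, when $\lambda=0$, the upper bound for $\E\tau$. The lower bound is Lemma \ref{super}(b).

Let $M=|X|_1$ and
$$S(t)=\int_0^{t\wedge\tau}M^{-1}\big(\la q,X\ra\,ds+\la X,dW\ra\big).$$
By \eqref{qv}, $S$ is a continuous semimartingale on $[0,\infty)$. Its stochastic exponential $\mathcal E$ is continuous and positive. Since $dM=-4\pi\,dt+M\,dS$ on $[0,\tau]$ and $M(\tau)=0$, we have
$$M(t)=4\pi\int_t^\tau\frac{\mathcal E(t)}{\mathcal E(s)}\,ds,\qquad t<\tau<\infty.$$
The last assertion follows. \qed

\begin{remark}
{\rm By Theorem \ref{t1}(a), the upper bounds hold for the lifetime of every solution. If $W=0$ and $q=0$, we may let $\gamma\to0$ in \eqref{tstar} and obtain the deterministic value $\tau=|x|_1/4\pi$.}
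\end{remark}

\section{Appendix 1. Proof of Lemma \ref{upper}}

The argument compares the mass above a level with a barrier, in the spirit of the concentration comparison method of \cite{V1}.

The metric $P\,|d\xi|^2$ on $B$ is hyperbolic, and $\Delta\log P=2P$. Choose $\Lambda\ge1$ with $\Lambda\ge e^{-w}(2+|\Delta w|/P)$ on $[0,T]\times B$. Let $a\in(0,1]$ be the infimum of $e^{-w}$ on this set. For $k\ge1$ put
$$\bar k=k+\Lambda t,\qquad U=\frac Y{\bar kP},\qquad g=(1-U^{-1})^+,\qquad\Psi(U)=\frac{((U-1)^+)^2}U,$$
$$F(k,t)=\bar k\int_B\Psi(U)P=\int_B\frac{((Y-\bar kP)^+)^2}Y .$$
For $t>0$, $g$ has compact support in $B$. The function $F$ is continuous up to $t=0$, and $F(k,0)\le\int_B(y-kP)^+$. Also
\begin{equation}\label{Fk}
\partial_kF=-2\int gP,\qquad\partial_k^2F=\frac2{\bar k}\int_{\{g>0\}}(1-g)P,
\end{equation}
the second derivative being taken from the right. By \eqref{ran},
$$\partial_tF=\int e^{-w}\Psi'(U)(\Delta\log U+2P+\Delta w)-2\Lambda\int gP .$$
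We have $0\le\Psi'(U)\le2g$ and $0\le\Theta\le\Psi$. So \eqref{ibp}, with $\psi=e^{-w}$, gives
\begin{equation}\label{Ft}
\partial_tF\le-2a\int|\nabla g|^2+\frac CkF
\end{equation}
for some $C\ge1$. Gronwall's lemma proves (a).

For (b), put $b=a/48$. Choose $k_0\ge\max\{\Lambda T,32C/a\}$ so large that
$$e^{CT}\int_B(y^*-k_0P)^+\le(bt_0/2)^3 .$$
On $[k_0,\infty)\times[0,t_0]$ let
$$z=b\Big(\frac{t_0}2-t\Big)+\frac{k_0}k\le2,\qquad\Phi=(z^+)^3.$$
We claim that $F\le\Phi$. By (a), this holds when $t=0$ and when $k=k_0$, and $F\to0$ uniformly as $k\to\infty$. If the claim fails, then $e^{-2Ct}(F-\Phi)$ has a positive maximum at a point with $k>k_0$ and $t>0$. At that point,
\begin{equation}\label{max}
\partial_t(F-\Phi)\ge2C(F-\Phi)>0,\qquad\partial_kF=\partial_k\Phi,\qquad\partial_k^2F\le\partial_k^2\Phi .
\end{equation}
If $z\le0$ there, this contradicts \eqref{Ft}. So suppose $z>0$.

Let $I=\int gP$ and $V=\int_{\{g>0\}}P$. By \eqref{Fk}, \eqref{max} and $\bar k\le2k$,
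$$I=\frac{3k_0z^2}{2k^2},\qquad V\le I+k\,\partial_k^2\Phi=\Big(5+\frac{4k_0}{kz}\Big)I\le\frac{14}z\,I .$$
The isoperimetric inequality in the hyperbolic plane gives
$$4\pi\int g^2P\le\Big(\int|\nabla g|P^{1/2}\Big)^2\le V\int|\nabla g|^2 .$$
Since $I^2\le V\int g^2P$, we obtain $\int|\nabla g|^2\ge4\pi(I/V)^2\ge z^2/16$. Then \eqref{Ft} yields
$$\partial_t(F-\Phi)\le C(F-\Phi)-\frac{az^2}8+\frac{Cz^3}{k_0}+3bz^2\le C(F-\Phi).$$
This again contradicts \eqref{max}, and the claim is proved.

In particular, $F(k_1,t_0)=0$ for $k_1=2k_0/(bt_0)$. By \eqref{Ft}, $F(k_1,t)=0$ for $t\ge t_0$. This is (b), with $C^*=k_1+\Lambda T$. \qed

\section{Appendix 2. Proof of Lemma \ref{lower}}

We use Moser's iteration. The function $Q=1/Y$ satisfies
$$\partial_tQ=e^{-w}\big(Q\Delta Q-|\nabla Q|^2-Q^2\Delta w\big).$$
Let $p\ge1$, and let $0\le\eta\le1$ be smooth and zero near the parabolic boundary of $D$. Multiplying by $Q^{p-1}\eta^2$ gives
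\begin{align*}
\frac1p\frac d{dt}\int Q^p\eta^2&+(p+1)\int e^{-w}Q^{p-1}|\nabla Q|^2\eta^2\\
&=\frac2p\int Q^p\eta\,\partial_t\eta-\int Q^p\nabla Q\cdot\nabla(e^{-w}\eta^2)-\int e^{-w}Q^{p+1}\eta^2\Delta w .
\end{align*}
By Young's inequality, with $C$ independent of $p$,
\begin{equation}\label{cacc}
\begin{split}
\sup_t\int Q^p\eta^2&+\iint|\nabla(Q^{(p+1)/2}\eta)|^2\\
&\le Cp\big(1+|\partial_t\eta|_\infty+|\nabla\eta|_\infty^2\big)\iint_{{\rm supp}\,\eta}(1+Q^{p+1}).
\end{split}
\end{equation}

Put $p_n=(3/2)^n$, $D_n=[t_0-2^{-n}\delta,T]\times B_{(1+2^{-n})R}$ and $I_n=1+\iint_{D_n}Q^{p_n+1}$. Take $p=p_n$, and choose $\eta$ supported in $D_n$ and equal to $1$ on $D_{n+1}$, with first derivatives of order $2^n$. H\"older's inequality, the embedding $H^1_0(B_{2R})\subset L^4(B_{2R})$ and \eqref{cacc} give
$$\iint_{D_{n+1}}Q^{3p/2+1}\le\int\Big(\int Q^p\eta^2\Big)^{1/2}|Q^{(p+1)/2}\eta|_4^2\,dt\le C(6^nI_n)^{3/2}.$$
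Thus $I_{n+1}\le C(6^nI_n)^{3/2}$. Iterating, we get $I_n^{1/p_n}\le CI_0$ for all $n$. Letting $n\to\infty$ proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{B} V. Barbu, The fast logarithmic equation with multiplicative Gaussian noise, {\it Ann. Univ. Buchar. Math. Ser.} 3 (2012).

\bibitem{BDR} V. Barbu, G. Da Prato, M. R\"ockner, Stochastic porous media equations and self-organized criticality, {\it Comm. Math. Phys.} 285 (2009).

\bibitem{BR1} V. Barbu, M. R\"ockner, On a random scaled porous media equation, {\it J. Differential Equations} 251 (2011).

\bibitem{BR2} V. Barbu, M. R\"ockner, Stochastic variational inequalities and applications to the total variation flow perturbed by linear multiplicative noise, {\it Arch. Ration. Mech. Anal.} 209 (2013); arXiv:1209.0351.

\bibitem{BRR} V. Barbu, M. R\"ockner, F. Russo, Stochastic porous media equations in $\rr^d$, {\it J. Math. Pures Appl.} 103 (2015); arXiv:1312.6234.

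\bibitem{CFG} I. Ciotir, R. Fukuizumi, D. Goreac, The stochastic fast logarithmic equation in $\rr^d$ with multiplicative Stratonovich noise, arXiv:2304.01026.

\bibitem{DP} P. Daskalopoulos, M. del Pino, On a singular diffusion equation, {\it Comm. Anal. Geom.} 3 (1995).

\bibitem{DD} E. DiBenedetto, D. J. Diller, About a singular parabolic equation arising in thin film dynamics and in the Ricci flow for complete $\rr^2$, in: {\it Partial Differential Equations and Applications}, Dekker, 1996.

\bibitem{DS} J. Dub\'edat, H. Shen, Stochastic Ricci flow on compact surfaces, {\it Int. Math. Res. Not.} (2022).

\bibitem{GT} G. Giesen, P. M. Topping, Existence of Ricci flows of incomplete surfaces, {\it Comm. Partial Differential Equations} 36 (2011).

\bibitem{L} G. M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{RVE} A. Rodr\'{\i}guez, J. L. V\'azquez, J. R. Esteban, The maximal solution of the logarithmic fast diffusion equation in two space dimensions, {\it Adv. Differential Equations} 2 (1997).

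\bibitem{T} P. M. Topping, Uniqueness of instantaneously complete Ricci flows, {\it Geom. Topol.} 19 (2015).

\bibitem{V1} J. L. V\'azquez, {\it Smoothing and Decay Estimates for Nonlinear Diffusion Equations}, Oxford University Press, 2006.

\bibitem{V2} J. L. V\'azquez, A survey on mass conservation, self-similarity and related topics in nonlinear diffusion, arXiv:2311.18357.

\bibitem{VER} J. L. V\'azquez, J. R. Esteban, A. Rodr\'{\i}guez, The fast diffusion equation with logarithmic nonlinearity and the evolution of conformal metrics in the plane, {\it Adv. Differential Equations} 1 (1996).

\end{thebibliography}
\end{document}
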